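\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremAone}{Theorem A1}
\newtheorem*{corollaryAtwo}{Corollary A2}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title[Edge correlations in random minimum spanning trees]
  {Edge correlations in random minimum spanning trees:\\
  the factor $2$ by one exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the minimum spanning tree of a finite connected multigraph with
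i.i.d.\ atomless edge weights. Answering a question of Lyons, Gupta showed that
$\PP(e,f\in T)\le8\,\PP(e\in T)\,\PP(f\in T)$ for distinct edges $e,f$. We give
a short counting proof, which also lowers the constant:
\[
\PP(e,f\in T)\;\le\;2\,\PP(e\in T)\,\PP(f\in T).
\]
It consists of one involution on pairs of edge orderings. The only property of
Kruskal's algorithm that it needs is that an accepted edge stays accepted when
it loses predecessors. The same involution gives the factor $k!$ for $k$ edges
and works in every matroid. Separately, we condense Gupta's proof of negative
correlation on the complete graph.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a finite connected multigraph $G=(V,E)$, possibly with loops and parallel
edges, and give its edges i.i.d.\ weights $w(g)$ from an atomless law. Ties have
probability zero, so the weights almost surely determine a single minimum
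spanning tree $T$. For distinct edges $e,f$ put
\[
p_e=\PP(e\in T),\qquad p_{ef}=\PP(e,f\in T).
\]

Two edges of a uniform spanning tree are never positively correlated
\cite[Chapter 4]{LP}. Two edges of $T$ can be: Lyons, Peres and Schramm
\cite[\S5]{LPS} found a multigraph on four vertices with $p_{ef}>p_ep_f$. The
known violations are small. The largest ratio $p_{ef}/(p_ep_f)$ that we know of
is $1.00475\ldots$, due to Gupta \cite[Proposition 4.4]{Gupta}.

\subsection{The factor \texorpdfstring{$2$}{2}}

Lyons asked whether this ratio is bounded over all graphs. The question appears
in the work of Tang and Zhang \cite[Question 3.13]{TZ}, next to the bound $2$
for uniform forests that follows from Br\"and\'en and Huh \cite{BH}. Gupta
\cite[Theorem A]{Gupta} answered it with the bound $8$. Gupta also obtained
$2+o(1)$ as both marginals tend to zero, and left a global factor $2$ open
\cite[Corollary 3.5 and Problem 7.1]{Gupta}. We prove the following.

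\begin{theoremAone}
For every finite connected multigraph with i.i.d.\ atomless weights, and any two
distinct edges $e,f$,
\begin{equation}
\label{eq:ordered}
\PP\bigl(e,f\in T,\ w(e)<w(f)\bigr)\;\le\;p_e\,p_f .
\end{equation}
Consequently $p_{ef}\le2\,p_e\,p_f$.
\end{theoremAone}

\begin{corollaryAtwo}
In the same setting, any $k$ distinct edges satisfy
\[
\PP(e_1,\dots,e_k\in T)\;\le\;k!\;p_{e_1}\cdots p_{e_k}.
\]
\end{corollaryAtwo}

Both are proved in \S\ref{sec:exchange}. Theorem A1 contains Gupta's two bounds.
The proof in \cite{Gupta}, the only earlier one we are aware of, has four steps.
It applies Harris's inequality conditionally on the unmarked weights, compares
the conditional marginals with two bottleneck distances, separates those
distances by Cauchy--Schwarz, and bounds their second moments by sprinkling. We
replace all four by a single injection between finite sets.

\subsection{The complete graph}

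On $K_n$ every marginal equals $2/n$. Let $p_1$ be the value of $p_{ef}$ for two
adjacent edges, and $p_2$ its value for two disjoint ones. Tang and Zhang
\cite[Theorem 1.1]{TZ} showed that $p_2\le4/n^2$ for large $n$, and Gupta
settled both cases for all $n$.

\begin{theoremB}[{Gupta \cite[Theorems B1 and B2]{Gupta}}]
On $K_n$ we have $p_1<4/n^2$ for $n\ge3$, and $p_2<4/n^2$ for $n\ge4$.
\end{theoremB}

This result is independent of Theorem A1. We include a short proof in
\S\ref{sec:kn}, but there the method is Gupta's and we only condense it.

\subsection{The idea of the proof}

Stop Kruskal's algorithm just after it has examined $e$, and suppose that $f$ is
still to come. The unexamined edges are in uniformly random order. The examined
ones all stand ahead of $f$, which is the worst place for them from the point of
view of $f$. So, whatever has happened so far, $f$ now has probability at most
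$p_f$ of being accepted. A second ordering of the edges turns this observation
into an injection. The factor $2$ pays for not knowing which marked edge comes
first.

The principle that a head start can only hasten a connection is not new. It
underlies the sprinkling step in \cite[Lemma 3.1]{Gupta}, which is the closest
precursor of our argument, and Aldous's bounds on hitting times of increasing
set-valued processes \cite{Aldous}. There it controls one connection time; here
it is applied directly to the acceptance of the second edge. Exchanging pieces
of two objects to obtain an involution is also a classical device, familiar from
tail swapping for lattice paths \cite{GV}.

\section{Preliminaries}
\label{sec:prelim}

Let $\Omega$ be the set of orderings of $E$, viewed as lists. Say that
$\pi\in\Omega$ \emph{accepts} an edge $g$ if the edges preceding $g$ in $\pi$ do
not connect the endpoints of $g$, and let $\cA_g$ be the set of orderings that
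accept $g$.

Kruskal's algorithm \cite{Kruskal} builds $T$ by scanning the edges in order of
increasing weight and discarding those whose endpoints are already connected.
A discarded edge has no effect on connectivity, so $T$ is the set of edges
accepted by this ordering. The weights are exchangeable and almost surely
distinct, so the ordering is uniform on $\Omega$. In particular
$p_g=|\cA_g|/|\Omega|$.

\begin{lemma}[fewer predecessors]
\label{lem:mono}
Suppose that $\pi$ accepts $g$, and that every edge preceding $g$ in $\sigma$
also precedes $g$ in $\pi$. Then $\sigma$ accepts $g$.
\end{lemma}

\begin{proof}
If a set of edges does not connect two vertices, no subset of it does.
\end{proof}

\section{The factor \texorpdfstring{$2$}{2} for all finite multigraphs}
\label{sec:exchange}

\subsection{The exchange}

\begin{proof}[Proof of Theorem A1]
Let $\cB$ be the set of orderings that accept both $e$ and $f$ and list $e$
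before $f$. Inequality \eqref{eq:ordered} says that
$|\cB|\,|\Omega|\le|\cA_e|\,|\cA_f|$, so it suffices to inject $\cB\times\Omega$
into $\cA_e\times\cA_f$.

Given $(\pi,\rho)\in\Omega\times\Omega$, let $R$ be the set of edges that come
after $e$ in $\pi$, and \emph{let the two lists exchange their orderings of
$R$}. That is, in each list leave the edges outside $R$ where they are, and
refill the other positions with the edges of $R$ in the order they had in the
other list. Call the result $(\pi',\rho')$. The set of edges after $e$ in $\pi'$
is again $R$, so a second exchange restores $(\pi,\rho)$. Hence the map is
injective.

Now let $\pi\in\cB$, so that $f\in R$. The lists $\pi$ and $\pi'$ agree up to
and including $e$, so $\pi'$ accepts $e$. Next, any edge $g$ that precedes $f$
in $\rho'$ also precedes $f$ in $\pi$. For $g\in R$ this holds because $\rho'$
and $\pi$ order $R$ alike, and for $g\notin R$ because $R$ is a final segment of
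$\pi$. By Lemma~\ref{lem:mono}, $\rho'$ accepts $f$. This proves
\eqref{eq:ordered}, and adding the same inequality with $e$ and $f$ interchanged
gives $p_{ef}\le2p_ep_f$.
\end{proof}

Here is the exchange on five edges, with the members of $R$ underlined:
\[
\begin{aligned}
\pi&=(a,\,e,\,\underline b,\,\underline f,\,\underline c)\\
\rho&=(\underline c,\,e,\,\underline b,\,a,\,\underline f)
\end{aligned}
\qquad\longleftrightarrow\qquad
\begin{aligned}
\pi'&=(a,\,e,\,\underline c,\,\underline b,\,\underline f)\\
\rho'&=(\underline b,\,e,\,\underline f,\,a,\,\underline c).
\end{aligned}
\]
The predecessors of $f$ are $a,e,b$ in $\pi$, and only $b,e$ in $\rho'$.

\subsection{Several edges}

\begin{proof}[Proof of Corollary A2]
Let $\cB_j$ be the set of orderings that accept $e_1,\dots,e_j$ and list them in
that order, so that $\cB_1=\cA_{e_1}$. For $j\ge2$ perform the exchange with
$e=e_{j-1}$ and $f=e_j$. If $\pi\in\cB_j$, then $\rho'\in\cA_{e_j}$ as before,
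and $\pi'\in\cB_{j-1}$ because $\pi'$ agrees with $\pi$ up to and including
$e_{j-1}$. Thus $|\cB_j|\le|\cB_{j-1}|\,p_{e_j}$, and by induction
$|\cB_k|/|\Omega|\le p_{e_1}\cdots p_{e_k}$. Sum over the $k!$ orders of the
marked edges.
\end{proof}

\subsection{Scope of the argument}

Loops, bridges and parallel marked edges need no separate treatment, since the
graph enters only through Lemma~\ref{lem:mono}. For the same reason both results
hold for the minimum-weight basis of any finite matroid, where an element is
accepted when its predecessors do not span it. The common weight law serves only
to make the ordering uniform. For arbitrary independent laws the ratio is
unbounded \cite[Theorem C]{Gupta}.

\begin{remark}[what is sharp]
\label{rem:sharp}
Inequality \eqref{eq:ordered} admits no constant below $1$. Let $G$ consist of
$r$ parallel edges, one of which is $e$, and a pendant edge $f$. Then the two
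sides are $1/(r+1)$ and $1/r$.

We do not claim that the factor $2$ is sharp for graphs, but
Lemma~\ref{lem:mono} alone cannot give less. On a set of $m$ elements containing
$e$ and $f$, accept an element when all its predecessors lie in $\{e,f\}$. This
rule satisfies Lemma~\ref{lem:mono}, and it has $p_e=p_f=1/(m-1)$ and
$p_{ef}=2/(m(m-1))$. The ratio is $2-2/m$; compare \cite[Remark 3.2]{Gupta}.
\end{remark}

\section{The complete graph}
\label{sec:kn}

We follow the merger computation of \cite[\S5]{Gupta}, dropping the exponential
clocks and treating adjacent pairs by Cauchy--Schwarz. Inequality
\eqref{eq:partition} below is \cite[Lemma 5.6]{Gupta}. It is also known as a
problem from the 2006 International Mathematical Olympiad shortlist, and we
claim no novelty for its proof.

\begin{proof}[Proof of Theorem B]
Let $N$ count the unordered pairs of adjacent edges of $T$. The other
$\binom{n-1}2-N$ pairs of edges of $T$ are disjoint. Counting both kinds of pair
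in $K_n$ gives
\[
\E N=n\binom{n-1}2p_1,\qquad 1-np_1=\frac{n(n-3)}4\,p_2\quad(n\ge4).
\]
So we must show that $p_1<4/n^2$ for $n\ge3$, and that $p_1>3/n^2$ for $n\ge4$.

Condition on the run of Kruskal's algorithm up to the moment when its forest
first has $k\ge2$ components, of sizes $a_1,\dots,a_k$. None of the
$Z=\sum_{i<j}a_ia_j$ edges between components has been examined, so the next
accepted edge is uniform among them. Let $a,b$ be the sizes of the components it
merges. Given those components, its endpoints are uniform in them, and a tree on
$a$ vertices has average degree $2-2/a$. The new edge therefore meets
$4-2/a-2/b$ earlier tree edges on average. Summing over the $n-1$ mergers,
\begin{equation}
\label{eq:p1}
n\binom{n-1}2p_1=4(n-1)-2\,\E H,
\qquad H=\sum_{\text{mergers}}\Bigl(\frac1a+\frac1b\Bigr).
\end{equation}

\emph{Adjacent pairs.} We have $2Z=n^2-\sum_ia_i^2\le n^2(k-1)/k$ by
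Cauchy--Schwarz. The conditional mean of $1/a+1/b$ is therefore
\[
\frac1Z\sum_{i<j}(a_i+a_j)=\frac{(k-1)n}Z\ \ge\ \frac{2k}n .
\]
For $n\ge3$ this is strict at $k=n-1$, where the sizes are $2,1,\dots,1$.
Summing over $k=2,\dots,n$ gives $\E H>(n-1)(n+2)/n$, and \eqref{eq:p1} yields
$p_1<4/n^2$.

\emph{Disjoint pairs.} The sum of the reciprocal component sizes falls from $n$
to $1/n$ during the run, so $H=n-1/n+\sum_{\text{mergers}}1/(a+b)$. Write
$n=a_i+a_j+\sum_{l\ne i,j}a_l$ and use $a_ia_j/(a_i+a_j)\le(a_i+a_j)/4$ to get
\begin{equation}
\label{eq:partition}
n\sum_{i<j}\frac{a_ia_j}{a_i+a_j}
\ \le\ Z+\frac14\sum_{i<j}\sum_{l\ne i,j}(a_i+a_j)a_l
=Z+\frac{(k-2)Z}2=\frac{kZ}2 .
\end{equation}
Here each product of two sizes occurs $2(k-2)$ times in the double sum. Thus the
conditional mean of $1/(a+b)$ is at most $k/(2n)$. For $n\ge4$ this is strict at
$k=n-1$, where there are at least three components and their sizes are not all
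equal. Summing over $k$ gives $\E H<(n-1)(5n+6)/(4n)$, and \eqref{eq:p1} yields
$p_1>3/n^2$.
\end{proof}

\section{Open problems}
\label{sec:open}

\begin{problem}[the best constant]
The supremum of $p_{ef}/(p_ep_f)$ over finite multigraphs, asked for in
\cite[Problem 7.1]{Gupta}, now lies between $1.00475$ and $2$. What is it, and
is it larger for matroids? By Remark~\ref{rem:sharp}, a better upper bound must
use more than Lemma~\ref{lem:mono}.
\end{problem}

\begin{problem}[many edges]
Can $k!$ in Corollary A2 be replaced by $C^k$ for an absolute constant $C$? For
a fixed forest in $K_n$, the asymptotic inclusion probability as $n\to\infty$
has been determined by Makowiec \cite{Makowiec}.
\end{problem}

\end{document}
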